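\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Instability of the Oscillatory Planforms\\ in Magnetoconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-periodic patterns of Boussinesq convection in a vertical magnetic field
are studied in an unbounded layer with stress-free boundaries. We prove from
the full equations that small travelling rolls, standing rolls, travelling
squares, standing squares and alternating rolls are unstable at all parameter
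values for which the onset is oscillatory. Every other planform given by the
equivariant Hopf theorem, on any lattice, is unstable outside a parameter set
of measure zero. The proof rests on a sum rule, which turns stability on the
lattice into instability to the bending of one constituent wave. This mode is
absent from the Davey--Stewartson (DS) description.
\end{abstract}

\section{Introduction}
A strong vertical magnetic field can make convection begin as an oscillation.
In a periodic cell, either travelling or standing rolls may then be stable in
two dimensions \cite{MR}, and Clune and Knobloch \cite{CK} determined the
preferred planforms on square and hexagonal lattices. In an extended layer a
pattern must also withstand long modulations. For travelling rolls, Matsuba,
Imai and Nozaki \cite{MIN} formally derived a DS equation with complex
coefficients and found three inequalities among those coefficients, each of
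which implies instability.

Stress-free boundaries allow weakly damped mean flows. Their effect on steady
nonmagnetic rolls is well understood \cite{Busse,ZS,Mielke,Pod10}; in
particular, they make the phase dynamics second order in time \cite{FBB}. In a
rotating layer they cause small-angle instabilities of steady, travelling and
standing rolls \cite{CM,Dawes,Pod08}, which are the closest analogues of our
result that we know. In magnetoconvection the mean vertical field is a further
slow mode \cite{MC}. The Lyapunov--Schmidt treatment of sidebands used below
follows Mielke \cite{Mielke}. Wheeler and Zumbrun \cite{WZ} have developed it
for one-dimensional travelling patterns with conservation laws.

In this paper we show that the instability of travelling rolls requires no
condition on the coefficients, and that it extends to the three-dimensional
planforms. Two facts are responsible. First, the Maxwell stress of a marginal
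wave always exceeds its Reynolds stress. Second, the bending criteria of the
waves in a pattern add up to a quadratic form that also governs stability on
the lattice. The results are Theorems 1 and 2 in Section 4. They imply that,
for almost all parameter values, none of the primary symmetric planforms on a
square or hexagonal lattice is stable near onset in the unbounded layer.

\section{Hopf Bifurcation}
We use the scaling of \cite{MIN}. The velocity is $\bu=(u,v,w)$, the
temperature deviation is $\Theta$, and the magnetic field is $\bz+\bb$ with
$\bb=(a,b,c)$. The Prandtl, Rayleigh and Chandrasekhar numbers are
$\sigma,R,Q$, the diffusivity ratio is $\zeta$, and $M=\sigma\zeta Q$. Then
$V=(\bu,\Theta,\bb)$ satisfies $\nabla\cdot\bu=\nabla\cdot\bb=0$ and
\begin{align}
\partial_tV&=\cL V+N(V,V),\label{pde}\\
\cL V&=\bigl(\sigma\nabla^2\bu+\sigma R\,\Pi(\Theta\bz)+M\partial_z\bb,\
 \nabla^2\Theta+w,\ \zeta\nabla^2\bb+\partial_z\bu\bigr),\notag\\
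N(V,V)&=\bigl(-\Pi\,\nabla\cdot(\bu\bu-M\bb\bb),\ -\nabla\cdot(\bu\Theta),\
 \nabla\times(\bu\times\bb)\bigr).\notag
\end{align}
Here $\Pi$ projects onto solenoidal fields and $N$ is symmetric and bilinear.
At $z=0,1$ we impose $\partial_zu=\partial_zv=w=\Theta=a=b=0$. Thus $u,v,c$ are
series in $\cos m\pi z$, and $w,\Theta,a,b$ are series in $\sin m\pi z$. A
prime and a double prime will denote real and imaginary parts.

Consider the Fourier block of $\cL$ with horizontal wavenumber $k$, and put
$K^2=k^2+m^2\pi^2$. For $m=0$ its eigenvalues are $-\sigma k^2$ and
$-\zeta k^2$. For $m\ge1$ its characteristic polynomial is $f_tf_p$, where
\begin{equation}
\begin{split}
f_t&=(\lambda+\sigma K^2)(\lambda+\zeta K^2)+m^2\pi^2M,\\
f_p&=(\lambda+K^2)f_t-\sigma Rk^2K^{-2}(\lambda+\zeta K^2)
 \equiv\lambda^3+P_1\lambda^2+P_2\lambda+P_3 .
\end{split}\label{char}
\end{equation}
The roots of $f_t$ are damped, as are those of $f_p$ when $k=0$. For $k>0$ we
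have $P_1>0$, $P_3=\sigma\zeta k^2(R_s-R)$ and
$P_1P_2-P_3=\sigma(1+\sigma)k^2(R_o-R)$, with
\[
R_s=\frac{K^2}{k^2}(K^4+m^2\pi^2Q),\qquad
R_o=(\sigma+\zeta)\frac{K^2}{k^2}
\Bigl(\frac{1+\zeta}{\sigma}K^4+\frac{\zeta m^2\pi^2Q}{1+\sigma}\Bigr).
\]
Throughout we assume that the onset is oscillatory, that is,
\begin{equation}
R_0\equiv\min_{k,m}R_o<\min_{k,m}R_s .\label{osc}
\end{equation}
This holds for every $\zeta<1$ once $Q$ is large. Since $R_o$ increases with
$m$ and is strictly convex in $k^2$, its minimum is attained only at $m=1$ and
one wavenumber $k_0$. With $\kappa^2=k_0^2+\pi^2$,
\begin{equation}
2\kappa^6-3\pi^2\kappa^4=\frac{\sigma\zeta\pi^4Q}{(1+\sigma)(1+\zeta)}.
\label{k0}
\end{equation}
By the Routh--Hurwitz test, the only undamped modes at $R=R_0$ are the uniform
ones ($k=m=0$) and those of the simple roots $\mp i\omega_0$ at $m=1$, $k=k_0$.
Their frequency satisfies $\omega_0^2=P_2=P_3/P_1>0$, which gives
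\begin{equation}
\omega_0^2+\zeta^2\kappa^4=\frac{1-\zeta}{1+\sigma}\,\pi^2M .\label{freq}
\end{equation}
In particular $\zeta<1$.

Let $\lambda(k,R,Q)$ be the root near $-i\omega_0$. Its eigenmode $e(\bk)$ is
$\exp i(k_xx+k_yy)$ times
\begin{equation}
\begin{gathered}
w=\sin\pi z,\qquad (u,v)=\frac{i\pi\bk}{k^2}\cos\pi z,\qquad
\Theta=L_\theta\sin\pi z,\\
c=\pi L_c\cos\pi z,\qquad (a,b)=-\frac{i\pi^2L_c\bk}{k^2}\sin\pi z,
\end{gathered}\label{mode}
\end{equation}
where $L_\theta=(\lambda+K^2)^{-1}$ and $L_c=(\lambda+\zeta K^2)^{-1}$. The
roots of any monic cubic satisfy
\begin{equation}
P_1P_2-P_3=-(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_3+\lambda_1).
\label{cubic}
\end{equation}
Hence $\lambda'$ is a smooth positive multiple of $R-R_o$, so that
$\partial_R\lambda'>0$ and $\partial_Q\lambda'<0$ at onset. Also,
Eq.~\eqref{freq} holds along the neutral curve $R=R_o(k)$, whose slope vanishes
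at $k_0$, so we may differentiate it to find $\partial_k\lambda$. At onset we
obtain four constants of known sign:
\begin{equation}
\begin{gathered}
S\equiv\frac{\pi^2}{k_0^2}\bigl(\pi^2M|L_c|^2-1\bigr)
 =\frac{\pi^2}{k_0^2}\,\frac{\sigma+\zeta}{1-\zeta}>0,\qquad
\nu\equiv\frac{\pi^2L_c'}{k_0^2}>0,\\
\beta\equiv\frac{i\,\partial_k\lambda}{2k_0}
 =-\frac{\zeta^2\kappa^2}{\omega_0}<0,\qquad
h\equiv2Q\,\partial_Q\lambda,\quad h'<0 .
\end{gathered}\label{signs}
\end{equation}

We now describe the patterns. Fix a lattice $\Lambda$ of wavevectors that meets
the critical circle, and label the points of intersection $\bk_l$, with
$\bk_{-l}=-\bk_l$. Let $\|V\|$ be the sum of the moduli of the space--time
Fourier coefficients of $V$. A \emph{branch} is a curve or sequence of nonzero
real solutions of Eq.~\eqref{pde}, with period $2\pi/\omega$, wavevectors in
$(k/k_0)\Lambda$ and zero spatial mean of $u,v,c$, along which
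\[
\|V\|\to0,\qquad (k,R,\omega)\to(k_0,R_0,\omega_0).
\]
No relation among these limits is assumed, so detuned and subcritical patterns
are included. We keep the names $\Lambda$ and $\bk_l$ after the dilation by
$k/k_0$. The critical part of $V$ is $\eps V_1$, where $\eps\ge0$ and
\[
V_1=\sum_lA_l\,e(\bk_l)e^{-i\omega t}+\text{c.c.},\qquad\sum_l|A_l|^2=1 .
\]
After passing to a subsequence, $A$ converges. Its limit, also written $A$, is
the \emph{planform}.

Let $G$ vanish on the critical and uniform modes and invert $\partial_t-\cL$ on
their spectral complement. The blocks of $\cL$ are
$-K^2\,\mathrm{diag}(\sigma,1,\zeta)+O(1+K)$, and by \eqref{osc} there are no
other resonances. So the blocks of $G$ are $O((1+K^2)^{-1})$, uniformly in the
time harmonic and along the branch. Since $N$ is a first derivative of a
product, $GN$ is a uniformly bounded bilinear map for $\|\cdot\|$. From
$V=\eps V_1+GN(V,V)$ it follows that $\eps$ is comparable to $\|V\|$ and
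\[
V=\eps V_1+\eps^2V_2+O(\eps^3),\qquad V_2=GN(V_1,V_1).
\]
Note that $V_1$ has only odd time harmonics and $V_2$ only even ones. If
$\ell_l$ extracts the coefficient of the $l$th critical mode, Eq.~\eqref{pde}
gives
\[
(\lambda+i\omega)A_l+2\eps^2\ell_lN(V_1,V_2)=O(\eps^3).
\]
Therefore $\eps^{-2}(\lambda+i\omega)$ has a limit $\mu$, and the planform
solves
\begin{equation}
F_l\equiv\mu A_l-\sum_rg_{lr}|A_r|^2A_l
 +\bar A_{-l}\sum_{r\ne\pm l}d_{lr}A_rA_{-r}=0 .\label{F}
\end{equation}
No other cubic terms occur, because two vectors on a circle are determined by
their sum unless that sum is zero. Each coefficient depends only on the
wavevectors in its monomial, and Eqs.~\eqref{pde} and \eqref{mode} are covariant
under horizontal rotations and reflections. Hence
\begin{equation}
g_{lr}=g_{rl}=g_{-l,-r},\qquad d_{lr}=d_{-l,-r}.\label{sym}
\end{equation}

\section{Envelope Equation}
In this section we derive, with control of the errors, the linear equations for
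a slow modulation along the crests of one wave. Fix an index $j$ and take the
$x$ axis along $\bk_j$. Let $\theta_l$ be the angle from $\bk_j$ to $\bk_l$.
The indices $l\ne\pm j$, for which $\sin\theta_l\ne0$, are called
\emph{oblique}.

Put $\bq=(0,\eps q)$ with fixed real $q\ne0$. We seek a perturbation
$e^{\eps^2st}W$, where $W$ has period $2\pi/\omega$ and wavevectors in
$\Lambda+\bq$:
\begin{equation}
(\eps^2s+\partial_t-\cL)W=2N(V,W).\label{floq}
\end{equation}
If $W\ne0$, then $\eps^2s$ is a Floquet exponent with Bloch vector $\bq$, and
the pattern is \emph{unstable} when $s'>0$. All estimates below are uniform for
$s$ in a bounded set.

The nearly neutral part of $W$ is $W_1+\eps W_0$, where
\[
W_1=\sum_l\Bigl[\alpha_l\,e(\bk_l+\bq)e^{-i\omega t}
 +\tilde\alpha_l\,\overline{e(\bk_l-\bq)}\,e^{i\omega t}\Bigr],
\]
and the only nonzero components of $W_0$ are $u=Ue^{i\eps qy}$ and
$c=Ce^{i\eps qy}$. (Incompressibility excludes a mean $v$.) Let $G$ now invert
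the left side of Eq.~\eqref{floq} on the spectral complement of these modes. It
obeys the same bound as before. The equation $W=W_1+\eps W_0+2GN(V,W)$ is then
solved by a Neumann series, analytic in $s$:
\[
W=W_1+\eps(W_0+W_2)+O(\eps^2),\qquad W_2=2GN(V_1,W_1).
\]
The solution is smooth because $GN$ gains a spatial derivative. Thus
Eq.~\eqref{floq} is equivalent to its projections onto the nearly neutral
modes, a finite linear system for $\alpha_l,\tilde\alpha_l,U,C$. We rescale the
oblique unknowns by
\[
\alpha_l=\eps\psi_l,\qquad\tilde\alpha_l=\eps\tilde\psi_l\qquad(l\ne\pm j)
\]
and compute the limit of this system.

\paragraph{Wave modes.}
Since $N(V_1,W_1)$ has only even time harmonics,
\begin{multline}
\bigl[\eps^2s-i\omega-\lambda(|\bk_l+\bq|)\bigr]\alpha_l\\
=2\eps^2\ell_l\bigl[N(V_2,W_1)+N(V_1,W_2)+N(V_1,W_0)\bigr]+O(\eps^3).
\label{wave}
\end{multline}
The bracket on the right involves finitely many Fourier blocks. These are
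continuous at $\bq=0$, except for the block with wavevector $\bq$ and $m=0$,
where $N$ is $O(\eps)$ and does not contribute in the limit. So the first two
terms converge to the linearization of the cubic part of $F_l$. The third
converges to the first order shift of $\lambda$ caused by a uniform flow $U$
and a uniform vertical field $C$. The flow gives a Doppler shift, and the field
replaces $Q$ by $(1+C)^2Q$. Accordingly we define
\[
H_l=\delta F_l+(hC-ik_0U\cos\theta_l)A_l,\qquad
\tilde H_l=\delta\bar F_l+(\bar hC+ik_0U\cos\theta_l)\bar A_l ,
\]
where $\delta$ is the variation with $\delta A_{\pm j}=\alpha_{\pm j}$ and
$\delta\bar A_{\pm j}=\tilde\alpha_{\pm j}$, the oblique amplitudes being held
fixed.

By \eqref{signs}, $\lambda(|\bk_l\pm\bq|)-\lambda(k)$ is asymptotic to
$-i\beta\eps^2q^2$ for $l=j,-j$, and to $\mp2ik_0\beta\eps q\sin\theta_l$ for
oblique $l$. After division by $\eps^2$, Eq.~\eqref{wave} and its counterpart
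for $\tilde\alpha_l$ converge to
\begin{align}
(s+i\beta q^2)\alpha_l&=H_l,&(s-i\beta q^2)\tilde\alpha_l&=\tilde H_l
 &&(l=\pm j),\label{res}\\
2ik_0\beta q\sin\theta_l\,\psi_l&=H_l,&
2ik_0\beta q\sin\theta_l\,\tilde\psi_l&=\tilde H_l&&(l\ne\pm j).\label{obl}
\end{align}

\paragraph{Mean modes.}
The mean $u$ and $c$ are forced by $-\partial_y(uv-Mab)$ and
$-\partial_y(vc-wb)$. By Eq.~\eqref{mode}, the cross terms of $e(\bp)$ and
$\overline{e(\bk)}$ in these two fluxes have the vertical averages
\begin{align*}
T(\bp,\bk)&=\frac{\pi^2}{2}\Bigl(1-\pi^2ML_c(p)\overline{L_c(k)}\Bigr)
 \frac{p_xk_y+k_xp_y}{p^2k^2},\\
\Phi(\bp,\bk)&=\frac{i\pi^2}{2}\Bigl(L_c(p)+\overline{L_c(k)}\Bigr)
 \Bigl(\frac{p_y}{p^2}-\frac{k_y}{k^2}\Bigr).
\end{align*}
The terms of order $\eps^2$ in the linearized fluxes come from the pairs
$(V_2,W_1)$ and $(V_1,W_0+W_2)$. They have odd time harmonics and average to
zero. Hence
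\begin{multline*}
\eps^3(s+\sigma q^2)U=-i\eps^2q\sum_l\bigl[T(\bk_l+\bq,\bk_l)\bar A_l\alpha_l\\
+T(\bk_l,\bk_l-\bq)A_l\tilde\alpha_l\bigr]+O(\eps^4),
\end{multline*}
and the same equation holds with $(\zeta,C,\Phi)$ in place of $(\sigma,U,T)$.

For $l=\pm j$, the first value of $T$ is asymptotic to
$-S\eps q\cos\theta_l/2k_0$ and the second to its negative, while both values
of $\Phi$ are asymptotic to $i\nu\eps q$. For oblique $l$, both values of $T$
tend to $-S\cos\theta_l\sin\theta_l$, and $\Phi=O(\eps)$. We divide by
$\eps^3$, pass to the limit and eliminate $\psi_l,\tilde\psi_l$ by
Eq.~\eqref{obl}. The result is
\begin{align}
(s+\sigma q^2)U&=\frac{iSq^2}{2k_0}\sum_{l=\pm j}\cos\theta_l\,
 (\bar A_l\alpha_l-A_l\tilde\alpha_l)
 +\frac{S}{2k_0\beta}\sum_{l\ne\pm j}\cos\theta_l\,
 (\bar A_lH_l+A_l\tilde H_l),\label{U}\\
(s+\zeta q^2)C&=\nu q^2\sum_{l=\pm j}(\bar A_l\alpha_l+A_l\tilde\alpha_l).
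\label{C}
\end{align}
Although the oblique waves respond only at order $\eps$, their stress enters
Eq.~\eqref{U} at leading order.

The determinant of the exact rescaled system is analytic in $s$ and converges
locally uniformly. Since $\beta q\sin\theta_l\ne0$ in Eq.~\eqref{obl}, its limit
is a nonzero constant times the characteristic polynomial of the six equations
\eqref{res}, \eqref{U} and \eqref{C}. For $\bq=0$ we take $W_0=0$, which is
consistent because $N$ has zero mean, and we do not rescale any $\alpha_l$.
Hurwitz's theorem on the zeros of analytic functions now gives the following.

\begin{lemma}
Let $q\ne0$, and suppose that Eqs.~\eqref{res}, \eqref{U} and \eqref{C} have a
nonzero solution at $s=s_0$. Then every branch with planform $A$ has a Floquet
exponent $\eps^2(s_0+o(1))$ with Bloch vector $(0,\eps q)$. The same holds,
with Bloch vector zero, for each eigenvalue $s_0$ of the linearization of
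$(F,\bar F)$ at $A$.
\end{lemma}

\section{Modulational Instability of Oscillatory Planforms}
We call a planform \emph{travelling} if $A_lA_{-l}=0$ for all $l$, and
\emph{standing} if $|A_l|=|A_{-l}|$ for all $l$. Put $I_l=|A_l|^2$ and define
\begin{align*}
\text{travelling:}\quad&n=1,\quad J=\{l:I_l>0\},&\gamma_{lr}&=g_{lr};\\
\text{standing:}\quad&n=2,\quad J=\{l>0:I_l>0\},&
\gamma_{lr}&=g_{lr}-g_{l,-r}+\delta_{lr}\Gamma_l/I_l^2 .
\end{align*}
Here $l,r\in J$ and
$\Gamma_l=\bar A_l\bar A_{-l}\sum_{r\ne\pm l}d_{lr}A_rA_{-r}$. By \eqref{sym},
$\Gamma_{-l}=\Gamma_l$ and the matrix $\gamma$ is symmetric. With $\theta_{lr}$
the angle between $\bk_l$ and $\bk_r$, we also set
\begin{equation}
E=\sum_{l,r\in J}\gamma_{lr}'I_lI_r\cos\theta_{lr},\qquad
\bD=\frac1{k_0}\sum_{\text{all }l}I_l\bk_l .\label{E}
\end{equation}
The drift $\bD$ vanishes for standing planforms.

Consider variations of the form
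\begin{equation}
\delta A_{\pm r}=\pm A_{\pm r}(\rho_r+i\phi_r),\qquad
\delta\bar A_{\pm r}=\pm\bar A_{\pm r}(\rho_r-i\phi_r)\qquad(r\in J).
\label{var}
\end{equation}
They leave every product $A_rA_{-r}$ and its conjugate unchanged. When
$A_l\ne0$, Eq.~\eqref{F} reads
$F_l=A_l(\mu-\sum_rg_{lr}I_r+\Gamma_l/I_l)$, and the factor in parentheses
vanishes at the planform. Hence
\begin{equation}
\delta F_{\pm l}=\mp2A_{\pm l}\sum_{r\in J}\gamma_{lr}I_r\rho_r,\qquad
\delta\bar F_{\pm l}=\mp2\bar A_{\pm l}\sum_{r\in J}\bar\gamma_{lr}I_r\rho_r
\qquad(l\in J).\label{dF}
\end{equation}
When $A_l=0$ we have $\delta F_l=\delta\bar F_l=0$, because either $A_{-l}$ or
all the products $A_rA_{-r}$ vanish together with their variations.

\paragraph{Perturbations on the lattice.}
For $\bq=0$ the variations \eqref{var} form an invariant subspace, on which
\[
s\rho_l=-2\sum_r\gamma_{lr}'I_r\rho_r,\qquad
s\phi_l=-2\sum_r\gamma_{lr}''I_r\rho_r .
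\]
The matrix $(\gamma_{lr}'I_r)$ is similar to the symmetric matrix
$(\sqrt{I_l}\,\gamma_{lr}'\sqrt{I_r})$. So if $\gamma'$ has a negative
eigenvalue, there is an eigenvalue $s>0$, and the pattern is unstable by the
Lemma. Otherwise $\gamma'$ is positive semidefinite. Then $E\ge0$, since $E$ is
the sum of the values of this quadratic form on the vectors
$(I_l\cos\theta_l)$ and $(I_l\sin\theta_l)$.

\paragraph{Bending perturbations.}
Now let $q\ne0$ and $j\in J$. We use \eqref{var} with only $\rho_j=\rho$ and
$\phi_j=\phi$ nonzero. For $s'\ge0$, Eq.~\eqref{C} gives $C=2\chi I_j\rho$,
where
\[
\chi=\frac{\nu q^2}{s+\zeta q^2}\quad\text{(travelling)},\qquad
\chi=0\quad\text{(standing)}.
\]
In both cases Eq.~\eqref{dF} yields, for $l\in J$,
\[
H_{\pm l}=\mp A_{\pm l}\bigl[2(\gamma_{lj}-\chi h)I_j\rho
 +ik_0U\cos\theta_l\bigr].
\]
The formula for $\tilde H_{\pm l}$ has $\bar A,\bar\gamma,\bar h,-i$ in place
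of $A,\gamma,h,i$. Define
\begin{gather*}
X=2I_j(\gamma_{jj}'-\chi h'),\qquad Y=2I_j(\gamma_{jj}''-\chi h''),\\
Z=2\sum_{l\in J}I_l(\gamma_{lj}'-\chi h')\cos\theta_{lj}.
\end{gather*}
Then Eqs.~\eqref{res} and \eqref{U} reduce to
\begin{gather*}
(s+X)\rho=\beta q^2\phi,\qquad s\phi=-(Y+\beta q^2)\rho-k_0U,\\
(s+\sigma q^2)k_0U=-nSI_j\bigl[q^2\phi+(Z-X)\rho/\beta\bigr].
\end{gather*}
These have a solution with $\rho=1$ exactly when
\begin{equation}
\Delta(s)\equiv(s+\sigma q^2)\bigl[s(s+X)+\beta q^2(Y+\beta q^2)\bigr]
 -nSI_jq^2(s+Z)=0 .\label{disp}
\end{equation}

The function $\Delta$ is real and continuous for $s\ge0$, and it tends to
$+\infty$ with $s$. Let $Y_j,Z_j$ be the values of $Y,Z$ at $s=0$; they do not
depend on $q$. Then $\Delta(0)<0$, and so $\Delta$ has a positive root,
whenever
\begin{equation}
\sigma\beta q^2(Y_j+\beta q^2)<nSI_jZ_j .\label{band}
\end{equation}
Since $S>0$, this holds in a band $0<|q|<q_*$ as soon as $Z_j>0$. We do not
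need the individual $Z_j$. Because $h'<0$, they obey the sum rule
\begin{equation}
\sum_{j\in J}I_jZ_j=2E+\frac{2\nu|h'|}{\zeta}\,|\bD|^2 .\label{sum}
\end{equation}
If $\gamma'$ is positive semidefinite, both terms on the right are
nonnegative. Thus some $Z_j$ is positive unless $E=0$ and $\bD=0$.

The remaining case can be settled for a standing planform made of one pair of
waves, or of two perpendicular pairs. Here $E=\sum_j\gamma_{jj}'I_j^2$. If
$\gamma'$ is positive semidefinite and $E=0$, then $X=Z=0$. So $\Delta$ is a
real monic cubic whose coefficients satisfy
\[
P_1P_2-P_3=-n\sigma SI_jq^4<0 .
\]
By \eqref{cubic}, its roots cannot all lie in the closed left half plane.
Together with the Lemma, this proves our first result.

\begin{theorem}
Assume \eqref{osc}. Consider a branch, on any lattice, whose planform is
travelling or standing and satisfies at least one of the following:
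\begin{itemize}
\item[(i)] $\bD\ne0$;
\item[(ii)] it is standing and has one pair, or two perpendicular pairs, of
waves;
\item[(iii)] $E\ne0$.
\end{itemize}
Then the branch has a Floquet exponent $\eps^2(s_0+o(1))$ with $s_0'>0$, so it
is unstable for all small $\eps$. If $\gamma'$ has a negative eigenvalue, the
Bloch vector can be taken to be zero. Otherwise it can be taken perpendicular
to one of the excited wavevectors, with length $\eps q$ for any fixed,
sufficiently small $q>0$.
\end{theorem}

We apply this to the primary symmetric branches. Translations, time shifts and
the point group of $\Lambda$ act on $A$ by permuting its entries and changing
their phases. A planform is \emph{axial} if its isotropy group fixes only its
complex multiples. Since $\partial_R\lambda'>0$, the equivariant Hopf theorem
\cite{GS} provides a branch for every axial planform. The basic square lattice
has five: travelling rolls, travelling squares, standing rolls, standing
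squares and alternating rolls \cite{SK}. The basic hexagonal lattice has eleven
\cite{RSW}, and other lattices are treated in \cite{DGSS}.

Every axial planform is travelling or standing. Indeed, the restriction of $A$
to one orbit of indices under its isotropy group is again fixed by that group,
so the excited indices form a single orbit. Their amplitudes therefore have
equal moduli. Since the permutations commute with $l\mapsto-l$, either every
excited wave has an excited opposite or none has.

Travelling rolls, squares and rectangles satisfy (i). Standing rolls, standing
squares and alternating rolls satisfy (ii). For the rest, the Appendix shows
that, for a fixed planform, $E$ can vanish only on a proper algebraic subset of
$(\sigma,\zeta,k_0)$ space. By Eq.~\eqref{k0}, this corresponds to a null set
of $(\sigma,\zeta,Q)$. Up to symmetry, square and hexagonal lattices of all
sizes carry only countably many axial planforms. We conclude as follows.

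\begin{theorem}
Assume \eqref{osc}.
\begin{itemize}
\item[(a)] Travelling rolls, travelling squares, travelling rectangles,
standing rolls, standing squares and alternating rolls of sufficiently small
amplitude are unstable for all $(\sigma,\zeta,Q)$.
\item[(b)] Any axial planform, on a lattice of any fixed shape, is unstable at
sufficiently small amplitude unless $(\sigma,\zeta,k_0)$ lies in a proper
algebraic set that depends on the planform.
\item[(c)] For almost every $(\sigma,\zeta,Q)$, each axial planform on each
square or hexagonal lattice, superlattices included, is unstable at
sufficiently small amplitude.
\end{itemize}
\end{theorem}

The instability is also nonlinear. For fixed small $\eps$, the determinant of
Section 3 depends continuously on a nonzero Bloch vector. The growing mode
therefore persists at a nearby Bloch vector that is a rational combination of
vectors of $\Lambda$. In a periodic box made of finitely many cells, the
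pattern then has a Floquet multiplier outside the unit circle. A periodic
solution of an autonomous semilinear parabolic equation with a smooth
nonlinearity is orbitally unstable if it has such a multiplier
\cite[Section 8.2]{Henry}.

\section{Concluding Remarks}
We have replaced the conditional criteria of \cite{MIN} for travelling rolls by
an unconditional theorem, and extended it to three-dimensional patterns. The
mechanism is simplest for rolls, where $Z=X$ and $nI_j=1$. If
$\gamma_{jj}'>0$, Eq.~\eqref{disp} has a root
\[
s=|q|\sqrt S+O(q^2)
 =\frac{\pi|q|}{k_0}\sqrt{\frac{\sigma+\zeta}{1-\zeta}}+O(q^2).
\]
A bend in the rolls tilts their stress, which accelerates a mean flow that
advects the rolls. For nonmagnetic rolls this feedback is restoring and
produces the transverse oscillations of \cite{Busse,FBB}. Here the Maxwell
stress is larger than the Reynolds stress by the factor $(1+\sigma)/(1-\zeta)$,
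and the bend grows.

The combination $1-\pi^2M|L_c|^2$ already appears in the mean flow equation of
\cite{MIN}. That equation slaves the mean flow to the wave intensity, through a
balance in which a derivative along the group velocity has been cancelled. The
balance is empty for modulations along the crests, and the mean flow then obeys
the evolution equation \eqref{U}. This is why the DS equation gives long-wave
growth rates of order $q^2$ and misses the rate of order $|q|$ found above.

The bending modes have wavelength of order $1/\eps$, so our results are
consistent with stability in a fixed cell \cite{MR,CK}. They depend on the
stress-free boundaries. We have not decided the case $E=0$, $\bD=0$ outside
(ii). Nor have we treated planforms that are neither travelling nor standing,
or states that are not periodic in time. The state to which the instability
leads remains to be found.

\appendix
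\section*{Appendix}
\section{Second Order Amplitudes}
We fix a travelling or standing planform, that is, the amplitudes $A_l$ and the
directions of the $\bk_l$, and prove that $E$ vanishes only on a proper
algebraic set. The method is to continue $E$ to unphysical parameters and
exhibit a pole.

Take $\sigma,\zeta,k_0$ as independent real variables. By Section 2, $Q$, $R_0$
and $\omega_0^2$ are rational functions of them. The coefficients in
Eq.~\eqref{F} are built from $e$, $\ell_l$, $N$ and finitely many blocks of
$G$. So $E=E(\omega_0)$ is rational in $\sigma,\zeta,k_0,\omega_0$ for real
$\omega_0$, and $E(\omega_0)E(-\omega_0)$ is rational in $\sigma,\zeta,k_0$.
Reversing $\omega_0$ only conjugates the denominators, so both factors are
finite under \eqref{osc}. It therefore suffices to find a point, with
$\omega_0$ real, as we approach which both factors tend to infinity.

Set $\sigma=1$ and $Q=-4\pi^2$, and let $\zeta$ be small and negative.
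Eq.~\eqref{k0} has a solution for which, as $\zeta\to0$,
\[
\kappa^2\to\tfrac32\pi^2,\qquad R_0\to\tfrac{27}{4}\pi^4,\qquad
\omega_0^2\sim-2\pi^4\zeta>0 .
\]
Either sign of $\omega_0$ is allowed in what follows. The root $-i\omega_0$ of
$f_p$ is simple, so $e$ and $\ell_l$ are regular. The blocks of $V_2$ have
$m=0$ or $2$, wavenumber $k\le2k_0$, and $\lambda=0$ or $\pm2i\omega_0$. We
check their denominators.
\begin{itemize}
\item For $m=0$, the block $k=0$ is not forced. For $k>0$, both
$\lambda+\sigma k^2$ and $\lambda+\zeta k^2$ have nonzero real part.
\item For $m=2$ and $\lambda=\pm2i\omega_0$, Eq.~\eqref{char} gives
\[
f_t=\lambda K^2+O(\omega_0^2),\qquad
f_p=\lambda(K^4-R_0k^2/K^2)+O(\omega_0^2).
\]
Both are nonzero for small $\zeta$, since $K^4\ge16\pi^4$.
\item For $m=2$ and $\lambda=0$,
\[
f_t=\zeta k^2(K^2+4\pi^2),\qquad f_p=\zeta k^2\bigl[K^2(K^2+4\pi^2)-R_0\bigr].
\]
Both are nonzero if $k>0$.
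\end{itemize}
In the remaining block, $m=2$ and $k=\lambda=0$, the temperature is regular.
So the only possible singularity of $V_2$ is the steady shear, with horizontal
velocity $u_0\cos2\pi z$ and horizontal field $a_0\sin2\pi z$.

We compute its contribution for general parameters. Each wave forces the shear
separately, along its own wavevector. For a wave of unit amplitude along $x$,
Eq.~\eqref{mode} gives the horizontal averages
$\langle uw\rangle=\langle ac\rangle=0$ and
$\langle uc-wa\rangle=2\pi^2L_c''k_0^{-1}\cos2\pi z$. Hence
\[
2\pi\sigma u_0=Ma_0,\qquad 4\pi^2\zeta a_0+2\pi u_0=-\frac{4\pi^3L_c''}{k_0},
\qquad u_0=-\frac{2\pi^2QL_c''}{k_0(Q+4\pi^2)} .
\]
The eigenvalue of a wave is shifted only by the components $u_0,a_0$ of the
shear along its wavevector. Put $\delta_u=ik_0u_0/2$, $\delta_a=ik_0a_0/2$ and
$\varrho=4\pi^2/\kappa^2-1$. The $m=1$ part of the equations linearized about
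the shear is
\begin{gather*}
(\lambda+\kappa^2-\delta_u)\Theta=w,\qquad
(\lambda+\zeta\kappa^2+\delta_u)c=(\pi+\delta_a)w,\\
(\lambda+\sigma\kappa^2+\varrho\delta_u)w
 =\sigma R_0k_0^2\kappa^{-2}\Theta-M(\pi+\varrho\delta_a)c .
\end{gather*}
To first order the shift is $-\delta_u\Xi/\Upsilon$, where
\begin{align*}
\Xi&=\varrho-\sigma R_0k_0^2\kappa^{-2}L_\theta^2-\pi^2ML_c^2
 +8\pi^4\sigma\kappa^{-2}L_c,\\
\Upsilon&=1+\sigma R_0k_0^2\kappa^{-2}L_\theta^2-\pi^2ML_c^2 .
\end{align*}
The shear thus contributes nothing to $d_{lr}$, and it contributes to $g_{lr}$
the term
\[
\frac{\varpi\cos\theta_{lr}}{Q+4\pi^2},\qquad
\varpi=-i\pi^2QL_c''\,\frac{\Xi}{\Upsilon}.
\]
For a single wave this shear is known \cite{MR}, and the formula agrees with
the terms containing $Q+4\pi^2$ in the cubic coefficient of \cite{MIN}.

Return to $\sigma=1$ and $Q=-4\pi^2$. As $\zeta\to0$ from below,
$L_c\sim i/\omega_0$, $\Upsilon\to4$ and $\Xi\sim16\pi^2i/(3\omega_0)$.
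Therefore $\varpi\sim-16\pi^6/(3\omega_0^2)$. Fix a small $\zeta<0$, so that
$\varpi'\ne0$ for both signs of $\omega_0$, and let $k_0$ approach the value at
which $Q=-4\pi^2$. By \eqref{E},
\[
E=\frac{n\varpi'}{Q+4\pi^2}\sum_{l,r\in J}I_lI_r\cos^2\theta_{lr}+O(1).
\]
The sum is positive, so $|E(\pm\omega_0)|\to\infty$. This completes the proof.

\end{document}
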